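\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\FF{\mathbb F}\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}
\renewcommand\AA{\mathbb A}\newcommand\BB{\mathbb B}
\newcommand\pr{\mathbb P}\newcommand\ex{\mathbb E}
\newcommand\vd{\boldsymbol d}\newcommand\vk{\boldsymbol k}\newcommand\vm{\boldsymbol m}
\newcommand\vb{\boldsymbol b}\newcommand\vA{\boldsymbol A}\newcommand\vchi{\boldsymbol\chi}
\newcommand\cP{\mathcal P}\newcommand\cM{\mathcal M}\newcommand\cE{\mathcal E}
\newcommand\vP{\boldsymbol{\mathcal P}}
\newcommand\fd{\mathfrak d}\newcommand\eps{\varepsilon}\newcommand\one{\mathbf 1}
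\newcommand\eul{\mathrm e}\newcommand\whp{w.h.p.}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\nul}{nul}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The full rank condition over arbitrary fields and at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Gao, Hahn-Klimroth, Lee, M\"uller and Rolvien gave a condition under which a sparse random matrix with given degree distributions has full row rank over a finite field, subject to a coprimality assumption.
We show that their condition determines the exact rank over every field, without that assumption.
We also treat the critical case that they left open, and obtain a necessary and sufficient condition for all degree distributions except those of square regular matrices.
For $\{0,1\}$-matrices we determine the image over the integers.
The proofs rest on a rank formula with error $O(\sqrt n)$ for prescribed degree sequences.
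\hfill MSc: 60B20, 15B52
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
The question of whether the rows of a sparse random matrix are linearly independent comes up in several guises.
It is the satisfiability problem for random $k$-XORSAT~\cite{Dietz,DM,PS}, and it decides whether a low-density parity check code has its design rate~\cite{RU}.
For matrices with given row and column degree distributions there are two general results.
Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien~\cite{Rank} computed the rank over any field up to an error of $o(n)$, in terms of the maximum of an explicit function $\Phi$.
Coja-Oghlan, Gao, Hahn-Klimroth, Lee, M\"uller and Rolvien~\cite{Full} then proved that the rows are independent with high probability (`\whp') if zero is the only maximiser of $\Phi$.

The latter theorem is proved by counting kernel vectors.
It concerns a fixed finite field, whose order must be coprime to the g.c.d.\ of the column degrees.
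Moreover, it is silent about the critical case, in which $\Phi$ is maximised both at zero and elsewhere.
That case is posed as a problem in~\cite[Section~2.5]{Full}.

In this paper we remove the restrictions on the field, and we show that at criticality the rows fail to be independent with probability bounded away from zero, unless the matrix is square and regular.
We do not count kernel vectors.
Instead we sharpen the error in the rank formula to $O(\sqrt n)$, and then eliminate the remaining dependencies by resampling a small set of columns.

\subsection{Results}
The model is that of~\cite{Full}.
Let $\vd\ge0$ and $\vk\ge3$ be integer-valued random variables with means $d>0$ and $k$ and probability generating functions $D$ and $K$.
Assume that $\ex[\vd^{2+\eta}]+\ex[\vk^{2+\eta}]<\infty$ for some $0<\eta\le1$.
Put $\fd=\gcd\supp\vd$, and let $n\to\infty$ through multiples of $\gcd\supp\vk$.
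Draw copies $\vd_1,\vd_2,\ldots$ of $\vd$, copies $\vk_1,\vk_2,\ldots$ of $\vk$ and $\vm\sim\mathrm{Po}(dn/k)$, all independent, and condition on
\begin{equation}\label{eq:sums}
\sum_{j=1}^n\vd_j=\sum_{i=1}^{\vm}\vk_i .
\end{equation}
This event has probability $\Omega(n^{-1/2})$; see \cite{Rank} or \cite[Section~1.2]{Full}.
Let $\BB$ be a uniformly random $\vm\times n$ matrix with entries in $\{0,1\}$, row sums $\vk_i$ and column sums $\vd_j$.
Define
\[
\Phi(z)=D\bigl(1-K'(z)/k\bigr)-\frac dk\bigl(1-K(z)-(1-z)K'(z)\bigr)\qquad(0\le z\le1).
\]
The full rank condition of~\cite{Full} reads
\begin{equation}\label{eq:main}
\Phi(z)<\Phi(0)\qquad\text{for all }0<z\le1 .
\end{equation}
We call $(\vd,\vk)$ \emph{critical} if $\max\Phi=\Phi(0)$ but \eqref{eq:main} fails.
We call it \emph{square regular} if $\vk=k$ and $\vd\in\{0,k\}$ almost surely.
In that case the non-zero columns of $\BB$ form a square $k$-regular matrix.

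\subsubsection{Arbitrary fields}
Let $\FF$ be any field and let $\vchi$ be a random element of $\FF^*=\FF\setminus\{0\}$.%
\footnote{We assume a $\sigma$-algebra on $\FF$ for which singletons and the field operations are measurable.}
Obtain $\AA$ from $\BB$ by replacing the ones with independent copies of $\vchi$.
If $\vchi$ is constant and $\fd=0$ in $\FF$, then the rows of $\AA$ sum to zero.
Put $\iota=1$ in this case and $\iota=0$ otherwise, so that $\rk\AA\le\vm-\iota$.

\begin{theorem}\label{thm:main}
For any field $\FF$ and any $\vchi$ the probability $p_n=\pr[\rk\AA=\vm-\iota]$ behaves as follows.
\begin{enumerate}[(i)]
\item If \eqref{eq:main} holds, then $p_n\to1$.
\item If $(\vd,\vk)$ is critical and not square regular, then $0<\liminf p_n\le\limsup p_n<1$.
\item If $\max\Phi>\Phi(0)$, then $p_n\to0$.
\end{enumerate}
In particular, unless $(\vd,\vk)$ is square regular, $\AA$ has full row rank \whp\ if and only if \eqref{eq:main} holds and $\iota=0$.
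\end{theorem}

The main theorem of~\cite{Full} is part (i) for $\FF=\FF_q$ with $\gcd(q,\fd)=1$.
Part (iii) is known from~\cite{Rank} and is included for completeness.
The exception in (ii) is needed, as Example~\ref{ex:regular} shows.

\subsubsection{Zero-one matrices over the integers}
It was deduced in~\cite{Full} that \eqref{eq:main} makes $\BB:\QQ^n\to\QQ^{\vm}$ surjective \whp\
Over the integers there is one obvious constraint on the image, because all column sums are divisible by $\fd$.
There is no other.

\begin{theorem}\label{thm:Z}
If \eqref{eq:main} holds, then \whp\ $\BB\ZZ^n=\{y\in\ZZ^{\vm}:\fd\mid\sum_iy_i\}$.
\end{theorem}

Thus the cokernel of $\BB$ is $\ZZ/\fd\ZZ$.
Consequently, \whp\ the following is true for all abelian groups $\Gamma$ and all $y\in\Gamma^{\vm}$ at once: the system $\BB x=y$ has a solution in $\Gamma^n$ if and only if $\sum_iy_i\in\fd\Gamma$.

\subsubsection{Prescribed degrees and coefficients}
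Behind Theorem~\ref{thm:main} is a quantitative result in which only the positions of the entries are random.
A \emph{profile} $\cP$ over $\FF$ consists of row degrees $k_1,\ldots,k_m\ge0$ and column degrees $d_1,\ldots,d_n\ge0$ with a common sum $\Delta$, together with coefficients $\chi_{j,1},\ldots,\chi_{j,d_j}\in\FF^*$ for each column $j$.
To generate $\AA(\cP)$, draw a uniformly random $\{0,1\}$-matrix with these degrees.
Then replace the ones in each column by the coefficients of that column, in random order.
For $M\ge1$ we say that $\cP$ is \emph{$(\eta,M)$-bounded} if
\[
\Delta\ge n/M,\qquad m\le Mn,\qquad\sum_jd_j^{2+\eta}+\sum_ik_i^{2+\eta}\le Mn .
\]
The counterpart of $\Phi$ is defined by
\begin{equation}\label{eq:PhiP}
n\Phi_\cP(z)=\sum_{j}(1-\hat z)^{d_j}+\Delta(1-z)\hat z-\sum_i(1-z^{k_i}),\qquad\hat z=\frac1\Delta\sum_ik_iz^{k_i-1}.
\end{equation}
Here $0^0=1$, and $\ell z^{\ell-1}=0$ for $\ell=0$.
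If all $k_i\ge3$, then $\Phi_\cP$ is strictly decreasing on $[0,\zeta]$, where $\zeta=\Delta/\sum_jd_j^2$ (Lemma~\ref{lem:Phi}).
The margin in the full rank condition is therefore measured by the \emph{gap}
\[
\gamma=\gamma(\cP)=\Phi_\cP(0)-\max_{\zeta\le z\le1}\Phi_\cP(z).
\]
Finally, put $\iota(\cP)=1$ if the coefficients of every column sum to zero, and $\iota(\cP)=0$ otherwise.

\begin{theorem}\label{thm:window}
For any $\eta,M$ there are $c,C,n_0>0$ such that every $(\eta,M)$-bounded profile over any field, with $n\ge n_0$ and all $k_i\ge3$, satisfies
\begin{align*}
\pr[\rk\AA(\cP)=m-\iota(\cP)]&\ge1-Cn^{-1/2}-C\exp(-c\gamma^2n)&&\text{if }\gamma\ge0,\\
\pr[\rk\AA(\cP)=m-\iota(\cP)]&\le C\exp(-c\gamma^2n)&&\text{if }\gamma\le0.
\end{align*}
\end{theorem}

Hence the transition takes place within a window of width $O(n^{-1/2})$.
The field and the coefficients may vary with $n$ in any way.
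The same is true in the following rank formula, which also allows rows of degree less than three.

\begin{theorem}\label{thm:rank}
For any $\eta,M$ there are $c,C,n_0>0$ such that every $(\eta,M)$-bounded profile over any field with $n\ge n_0$ satisfies
\[
\pr\bigl[\,|\rk\AA(\cP)-n(1-\max\Phi_\cP)|>t\sqrt n\,\bigr]\le C\exp(-ct^2)\qquad\text{for all }t>0.
\]
\end{theorem}

\subsection{Examples}

\begin{example}[failure of coprimality]
Let $\vd=3$, $\vk=6$ and $\FF=\FF_3$.
Then \eqref{eq:main} holds~\cite[Section~1.3]{Full}, but the theorem of~\cite{Full} does not apply.
Theorem~\ref{thm:main} shows that \whp\ $\rk\AA=\vm-1$ if $\vchi$ is constant, and $\rk\AA=\vm$ for every other $\vchi$.
\end{example}

\begin{example}[constant row degree]
Let $\vk=k$ and $\vd\sim\mathrm{Po}(d)$, so that $\fd=1$.
Then \eqref{eq:main} holds if $d$ is below the $k$-XORSAT threshold~\cite[Section~1.3]{Full}.
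In this range $\BB$ is surjective over $\ZZ$ \whp\
At the threshold itself the probability of full row rank stays away from zero and one, over every field.
\end{example}

\begin{example}[identical distributions]\label{ex:regular}
If $\vd$ and $\vk$ are both uniform on $\{3,4\}$, then $\Phi$ is maximised at $0$ and $1$.
It was noted in~\cite{Full} that $\vm>n$ with probability $1/2+o(1)$, so that full row rank is not typical.
Theorem~\ref{thm:main} shows that it nonetheless has probability $\Omega(1)$.
By contrast, the pair $\vd=\vk=k$ is critical as well, yet $\BB$ is invertible over $\QQ$ \whp~\cite{Huang,Meszaros}.
\end{example}

\section{Overview}

We work in the pairing model.
Given a profile, attach to column $j$ the $d_j$ \emph{clones} $\chi_{j,s}e_j\in\FF^n$, where $e_j$ is the $j$-th unit vector.
Clones count as distinct objects even if they agree as vectors.
Give row $i$ a set of $k_i$ \emph{slots}.
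Assign the clones to the slots by a uniformly random bijection, and let the $i$-th row of $\vA$ be the sum of the clones in its slots.
The pairing is \emph{simple} if no row receives two clones of one column.
Given this event $\vA$ is distributed as $\AA(\cP)$.
Since the event has probability $\Omega(1)$ by Lemma~\ref{lem:simple}, bounds on failure probabilities carry over from $\vA$ to $\AA(\cP)$ up to a constant factor.

Throughout, $n$ is large and `bounded' means $(\eta,M)$-bounded.
Implicit constants depend on $\eta,M$ and on other parameters declared fixed.
They never depend on the field or the coefficients.

\subsection{The rank up to $O(\sqrt n)$}
The first step is to estimate the mean of $\nul\vA=n-\rk\vA$.

\begin{proposition}\label{prop:rank}
For every bounded profile, $\ex[\nul\vA]=n\max\Phi_\cP+O(\sqrt n)$.
\end{proposition}

For the lower bound we trade the rows one at a time for rows of degree one.
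For the upper bound we build the matrix by inserting its rows and columns in random order.
In both cases about $\sqrt n$ extra rows of degree one suppress short linear relations.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Combine Proposition~\ref{prop:rank} with the concentration bound of Lemma~\ref{lem:azuma}.
\end{proof}

\subsection{Flat and spread dependencies}
If $\gamma>0$, then the left kernel of $\vA$ typically has dimension $O(\sqrt n)$ by Proposition~\ref{prop:rank}.
To go further we distinguish two kinds of vectors.
The \emph{volume} of a set of rows is the sum of their degrees.
Call $y\in\FF^m$ \emph{$\eps$-flat} if $\{i:y_i\ne a\}$ has volume at most $\eps\Delta$ for some $a\in\FF$, and \emph{$\eps$-spread} otherwise.
Flat vectors reduce to vectors of small support, for which a first moment bound suffices.

\begin{proposition}\label{prop:sparse}
There is $\eps=\eps(M)>0$ such that for every bounded profile with all $k_i\ge3$ and every $J\subseteq[n]$, the pairing has the following property with probability $1-O(n^{-1/2})$.
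Whatever the field and the coefficients, there is no $y\ne0$ such that $\supp y$ has volume at most $\eps\Delta$ and $\supp(y^\top\vA)=J$.
\end{proposition}

To exclude spread vectors we withdraw $T$ random columns, where $T$ is a small multiple of $\gamma n$.
Proposition~\ref{prop:rank} will show that the left kernel of what remains has dimension much smaller than $T$.
We then put the columns back one by one.
As long as a spread vector survives, each column lowers the dimension with probability $\Omega(1)$.
As the argument only tracks dimensions, the size of the field is irrelevant.

\begin{proposition}\label{prop:spread}
Fix $\eps>0$.
For every bounded profile with all $k_i\ge3$ and $\gamma>0$, and for every row vector $b\in\FF^n$, the probability that some $\eps$-spread $y$ satisfies $y^\top\vA\in\FF b$ is $O(\exp(-\Omega(\gamma^2n)))$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
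Suppose that $\gamma>0$.
Let $b=\one^\top\vA$ be the vector of column sums, which is not random.
Apply Proposition~\ref{prop:sparse} with $J=\emptyset$ and $J=\supp b$, and Proposition~\ref{prop:spread} to the zero vector.
Outside the exceptional events, every $y$ with $y^\top\vA=0$ has the form $a\one+y'$, where $\supp y'$ has volume at most $\eps\Delta$.
Since $y'^\top\vA=-ab$ has support $\emptyset$ or $\supp b$, we conclude that $y'=0$.
So the left kernel is $\{a\one:ab=0\}$, which has dimension $\iota(\cP)$.

If $\gamma\le0$, then $n(1-\max\Phi_\cP)=m-|\gamma|n$ by Lemma~\ref{lem:Phi}, and the second bound follows from Theorem~\ref{thm:rank}.
For $\gamma=0$ the first bound is trivial.
\end{proof}

For Theorem~\ref{thm:Z} we have to treat all primes at once.
This is possible because a non-zero minor has only $O(n)$ prime factors.

\begin{proposition}\label{prop:primes}
Fix $\eps,\gamma_0>0$.
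Consider a bounded profile whose coefficients all equal one, with all $k_i\ge3$ and $\gamma\ge\gamma_0$.
Let $b\in\ZZ^n$ satisfy $|b_j|\le d_j$ for all $j$.
Then with probability $1-\exp(-\Omega(n))$ there is no prime $p$ for which some $\eps$-spread $y\in\FF_p^m$ satisfies $y^\top\vA\in\FF_pb$.
\end{proposition}

\subsection{Fluctuations of the degrees}
The matrix $\AA$ is distributed as $\AA(\vP)$ for the random profile $\vP$ with degrees $\vk_i,\vd_j$ and independent copies of $\vchi$ as coefficients.
At criticality the gap of $\vP$ fluctuates on the scale $n^{-1/2}$, which is just the resolution of Theorem~\ref{thm:window}.

\begin{proposition}\label{prop:degrees}
There is $M$ such that \whp\ $\vP$ is $(\eta,M)$-bounded, $\iota(\vP)=\iota$ and $\gcd(\vd_1,\ldots,\vd_n)=\fd$.
Moreover, the following hold.
\begin{enumerate}[(i)]
\item Under \eqref{eq:main} there is $\gamma_0>0$ such that $\gamma(\vP)\ge\gamma_0$ \whp
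\item If $(\vd,\vk)$ is critical and not square regular, then for any fixed $\omega>0$ each of the events $\gamma(\vP)\ge\omega n^{-1/2}$ and $\gamma(\vP)\le-\omega n^{-1/2}$ has probability $\Omega(1)$.
\item If $\max\Phi>\Phi(0)$, there is $\gamma_0>0$ such that $\gamma(\vP)\le-\gamma_0$ \whp
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $\vP$, and apply Theorem~\ref{thm:window} and Proposition~\ref{prop:degrees}.
For (ii) choose $\omega$ so that $C\exp(-c\omega^2)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Condition on degrees for which $\vP$ is bounded, $\gamma\ge\gamma_0$ and $\gcd(d_1,\ldots,d_n)=\fd$.
Put $b_j=d_j/\fd$.
Then $\one^\top\BB=\fd b$, and $b$ is non-zero modulo every prime.
As $p$ varies, the support of $b$ modulo $p$ takes at most $1+\max_jd_j=O(n^{1/(2+\eta)})$ values.
Hence \whp\ the conclusion of Proposition~\ref{prop:sparse} holds for all of these sets and for $\emptyset$, and so does the conclusion of Proposition~\ref{prop:primes}.

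Now suppose that $y^\top\BB=\tau b$ over some $\FF_p$.
Then $y=a\one+y'$, where $\supp y'$ has volume at most $\eps\Delta$ and $y'^\top\BB=(\tau-a\fd)b$.
It follows that $y'=0$ and $\tau=a\fd$.
Therefore the $(m+1)\times n$ matrix $\binom{\BB}{b}$ has rank $m$ modulo every prime.
Its rank over $\QQ$ is $m$ as well, and so its non-zero invariant factors equal one.
Its image is thus a direct summand of $\ZZ^{m+1}$ of rank $m$.
The image is contained in the lattice $\{(u,t):\sum_iu_i=\fd t\}$ of rank $m$, and hence equals it.
Projecting onto the first $m$ coordinates completes the proof.
\end{proof}

\subsection{Discussion and related work}
The closest works are \cite{Rank,Full}.
From them we take the model, the function $\Phi$ and the use of the Aizenman--Sims--Starr scheme~\cite{ASS}, which was applied to the rank in~\cite{Ayre}.
The idea of testing the rank formula against a small perturbation is also present in~\cite{Full}, where ternary rows are added in preparation for a moment computation.
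Pinning goes back to Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}, and its algebraic form is from~\cite{Rank}.
Lemmas~\ref{lem:pin} and~\ref{lem:blocks} are a quantitative variant.
The lower bound on the nullity was obtained to first order by Lelarge~\cite{Lelarge} via matchings, and again in~\cite{Rank}.
Our proof of it is an instance of the interpolation method~\cite{BGT,FL,Salez}.

Exposing columns one at a time goes back to Koml\'os~\cite{Komlos}.
Ferber, Kwan, Sah and Sawhney~\cite{FKSS} and Glasgow, Kwan, Sah and Sawhney~\cite{GKSS} turned approximate rank formulas into exact ones for sparse Erd\H os--R\'enyi graphs over the reals.
They remove and reinsert vertices of high degree, to which Littlewood--Offord inequalities apply.
Section~\ref{sec:spread} follows the same general plan, but uses columns of bounded degree over any field.
The device of watching the prime factors of one minor appears in work on matrices with independent entries by Koplewitz~\cite{Koplewitz}, Nguyen and Paquette~\cite{NP} and Nguyen and Wood~\cite{NW}.
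Proposition~\ref{prop:sparse} is a variant of the usual count of small stopping sets~\cite{RU}.

More is known for constant row degree and Poisson column degrees.
The threshold over finite fields was obtained in~\cite{Ayre,CKKR}, and Pittel and Sorkin~\cite{PS} studied the transition over $\FF_2$ in finer detail.
The rank beyond the threshold is the subject of~\cite{CR}, and we claim no improvement on that work.
Gao and Morrison~\cite{GM} determined thresholds over fixed finite principal rings, allowing coefficients that are not units.
Newman~\cite{Newman} studied torsion in the corresponding integer cokernels.

We do not identify a limit for $p_n$ in Theorem~\ref{thm:main}(ii), and we do not settle the square regular case for general $\FF$ and $\vchi$.

\subsection{Organisation}
Section~\ref{sec:pre} collects some tools.
Propositions~\ref{prop:rank} and~\ref{prop:sparse} are proved in Sections~\ref{sec:rank} and~\ref{sec:sparse}.
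Section~\ref{sec:spread} deals with Propositions~\ref{prop:spread} and~\ref{prop:primes}, and Section~\ref{sec:degrees} with Proposition~\ref{prop:degrees}.

\section{Preliminaries}\label{sec:pre}

We begin with three known facts.
The first applies to all bounded profiles.

\begin{lemma}[{\cite[Theorem~6.1]{Janson}}]\label{lem:simple}
If $\Delta\to\infty$ and $\sum_jd_j^2+\sum_ik_i^2=O(\Delta)$, then the pairing is simple with probability $\Omega(1)$.
\end{lemma}

Exchanging two clones changes at most two rows.
Hence the Azuma--Hoeffding inequality for random permutations gives the following.

\begin{lemma}\label{lem:azuma}
Let $X$ be the rank of a fixed set of columns of $\vA$.
Then $\pr[|X-\ex X|\ge u]\le2\exp(-u^2/(8\Delta))$ for all $u>0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~4]{DF}}]\label{lem:DF}
Draw $J\le N$ balls from an urn that holds $N$ balls of two colours.
The distributions of the colour sequence with and without replacement have total variation distance at most $4J/N$.
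\end{lemma}

Next, let $X_1,X_2,\ldots$ be real random variables that are either i.i.d.\ or sampled without replacement from a list of length $N$.
Then $T_r=\sum_{s\le r}(X_s-\ex X_s)$ satisfies $\ex T_t^2\le t\,\ex X_1^2$ and
\begin{equation}\label{eq:doob}
\ex\max_{r\le t}|T_r|=O\bigl((t\,\ex X_1^2)^{1/2}\bigr).
\end{equation}
In the first case this is Doob's inequality.
In the second case apply Doob's inequality to the martingale $T_r/(N-r)$ for $r\le N/2$, and reverse the order for $r>N/2$.
We need a version for generating functions.

\begin{lemma}\label{lem:uniform}
Let $(\ell_s,a_s)\in\ZZ_{\ge0}\times\{0,1\}$ be i.i.d.\ or sampled without replacement, with $\ex\ell_1^{2+\eta}=O(1)$.
Let $g_s(z)=a_sz^{\ell_s}$ for all $s$, or $g_s(z)=a_s\ell_sz^{\ell_s-1}$ for all $s$.
Then
\[
\ex\max_{r\le t}\max_{0\le z\le1}\Bigl|\sum_{s\le r}\bigl(g_s(z)-\ex g_s(z)\bigr)\Bigr|=O(\sqrt t).
\]
\end{lemma}
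\begin{proof}
Uniformly in $\ell\ge2$ we have $\ell^{2-\eta}z^{2\ell-4}=O((1-z)^{\eta-2})$.
So in both cases $\ex[g_1'(z)^2]=O((1-z)^{\eta-2})$, and the square root of this bound is integrable.
Now use $\max|g|\le|g(0)|+\int_0^1|g'|$, and apply \eqref{eq:doob} to $g_s(0)$ and to $g_s'(z)$.
\end{proof}

When we deal with the left kernel it is convenient to replace $\Phi_\cP$ by
\begin{equation}\label{eq:Lambda}
\Lambda_\cP(z)=n\Phi_\cP(z)-n+m=\sum_iz^{k_i}+\sum_jg_{j,z}(\hat z),\qquad g_{j,z}(u)=(1-u)^{d_j}-1+d_j(1-z)u .
\end{equation}

\begin{lemma}\label{lem:Phi}
For a bounded profile with all $k_i\ge3$ we have $\Lambda_\cP(0)=0$, $\zeta\ge M^{-2}$ and
\[
\Phi_\cP'(z)\le-M^{-1}z^{M^2+1}(1-z/\zeta)\qquad(0\le z\le\zeta).
\]
If $\gamma>0$, then $\Lambda_\cP\le0$ on $[0,1]$, and for every fixed $z_0>0$ we have $\Lambda_\cP\le-\Omega(\gamma n)$ on $[z_0,1]$.
\end{lemma}
\begin{proof}
The first two claims are immediate.
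Since $\hat z\le z^2$, Bernoulli's inequality gives
\[
n\Phi_\cP'(z)=\frac{\mathrm d\hat z}{\mathrm dz}\Bigl(\Delta(1-z)-\sum_jd_j(1-\hat z)^{d_j-1}\Bigr)\le-\frac{\mathrm d\hat z}{\mathrm dz}\,\Delta z(1-z/\zeta).
\]
Further, $\mathrm d\hat z/\mathrm dz\ge\sum_i(k_i/\Delta)z^{k_i}\ge z^{M^2}$ by Jensen's inequality, because $\sum_ik_i^2\le M^2\Delta$.
This proves the bound on $\Phi_\cP'$.
The last claim follows by integration on $[0,\zeta]$, where we use that $\gamma=O(1)$, and from the definition of $\gamma$ on $[\zeta,1]$.
\end{proof}

\section{Proof of Proposition~\ref{prop:rank}}\label{sec:rank}

\subsection{Systems and pinning}
To add rows and columns freely we need spare clones.
A \emph{system} $S$ consists of some columns with their clones, some rows with their slots, an integer $\Theta\ge1$, and a number $Z\ge0$ of \emph{blanks}.
Blanks are extra clones that carry the zero vector.
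Let $H$ be the number of clones, blanks included.
Call $L=H-\sum_ik_i$ the \emph{surplus}; we require that $L\ge\Theta$.

To generate the matrix of $S$, choose $\theta\in[\Theta]$ uniformly and append $\theta$ further rows of degree one, called \emph{pins}.
Then fill all slots with distinct random clones.
Equivalently, add dummy places to the slots until there are $H$ places, and take a random bijection between clones and places.
The unused clones are the \emph{cavities}.
We write $f(S)$ for the expected nullity, $W$ for the row space, and $\alpha$ for the fraction of cavities that lie in $W$.

\begin{fact}\label{fact:lip}
Adding a blank or raising $\Theta$ by one changes $f$ by at most one.
If $S$ consists of all rows and columns of $\cP$, then $|f(S)-\ex\nul\vA|\le Z+\Theta$.
\end{fact}
\begin{proof}
Put the new blank in a random one of $H+1$ places, and move its former occupant, if any, to the new dummy place.
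This changes at most one row.
The numbers of pins for $\Theta$ and $\Theta+1$ can be coupled so that they differ by at most one.
For the last claim delete the pins and then the blanks.
\end{proof}

\begin{lemma}\label{lem:pin}
Suppose that $L\ge\Theta+J+s$, and let $v_1,\ldots,v_J,w_1,\ldots,w_s$ be distinct random cavities.
Let $\cE(W)$ be a property of $W$ and $w_1,\ldots,w_s$ that is preserved when $W$ is enlarged.
Then
\[
0\le\pr[\cE(W+\langle v_1,\ldots,v_J\rangle)]-\pr[\cE(W)]\le J/\Theta .
\]
\end{lemma}
\begin{proof}
Let $G(\theta)$ be the probability of $\cE(W)$ when there are exactly $\theta\le\Theta+J$ pins.
Then $G$ is non-decreasing with values in $[0,1]$.
The difference equals $\Theta^{-1}\sum_{\theta=1}^\Theta(G(\theta+J)-G(\theta))$, and this sum telescopes.
\end{proof}

Let $h(j)=\sum_{s=1}^j1/s$.
The next lemma says that sums of random cavities are about as independent modulo $W$ as they can be.

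\begin{lemma}\label{lem:blocks}
Let $U_1,\ldots,U_r$ be disjoint random sets of cavities of given sizes, with total size $J\le L-\Theta$.
Let $u_i$ be the sum of $U_i$, and put $\varrho=\dim(W+\langle u_1,\ldots,u_r\rangle)-\dim W$.
Then
\[
0\le\ex\bigl[\#\{i:U_i\not\subseteq W\}-\varrho\bigr]\le\frac J\Theta\sum_{i}h(|U_i|).
\]
\end{lemma}
\begin{proof}
The difference equals the number of $i$ with $U_i\not\subseteq W$ and $u_i\in W+\langle u_1,\ldots,u_{i-1}\rangle$.
Fix $i$ and list $U_i$ in random order as $w_1,w_2,\ldots$.
Let $W_s$ be the span of $W$ and the $J-s$ chosen cavities other than $w_1,\ldots,w_s$.
If $i$ is counted and $w_s$ is the first element of $U_i$ outside $W$, then
\begin{equation}\label{eq:first}
w_1,\ldots,w_{s-1}\in W,\qquad w_s\in W_s\setminus W .
\end{equation}
Letting each of $w_1,\ldots,w_s$ play the role of $w_s$ in \eqref{eq:first} gives $s$ disjoint events of equal probability.
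Each of them implies that $\{w_1,\ldots,w_s\}$ lies in $W_s$ but not in $W$.
By Lemma~\ref{lem:pin}, \eqref{eq:first} therefore has probability at most $J/(s\Theta)$.
Sum over $s$ and $i$.
\end{proof}

\subsection{Adding rows and columns}

\begin{lemma}\label{lem:row}
Suppose that $L\ge\Theta+\max\{\Theta,\ell\}$.
Adding one row of degree $\ell$ changes $f$ by $\ex[\alpha^\ell]-1+O(\ell^2/\Theta)$.
Adding $\ell$ rows of degree one changes $f$ by $-\ell\,\ex[1-\alpha]+O(\ell^2/\Theta)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:blocks} to one set of size $\ell$, respectively to $\ell$ singletons.
There are at least $\Theta$ cavities, so by Lemma~\ref{lem:DF} a random set of $\ell$ cavities lies in $W$ with probability $\ex[\alpha^\ell]+O(\ell/\Theta)$.
\end{proof}

\begin{lemma}\label{lem:column}
Suppose that $L\ge2\Theta$, and let $S^+$ arise from $S$ by adding a column of degree $\ell$.
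Put $\hat\alpha=H^{-1}\sum_ik_i\alpha^{k_i-1}$ and $\kappa=H^{-1}\sum_ik_i^{2+\eta}$, where the sums range over the rows of $S$ other than the pins.
Then $f(S^+)-f(S)\le\ell+1$ and
\[
f(S^+)-f(S)\le\ex\bigl[(1-\hat\alpha)^\ell+\ell(1-\alpha)\hat\alpha\bigr]+O(\ell^2\xi),\qquad\text{where }\xi=\frac{1+\kappa}\Theta+\frac LH .
\]
\end{lemma}
\begin{proof}
Generate the matrix of $S^+$.
Then delete the new column and refill the slots of its clones with random old cavities.
Wherever the new clones were, the result is distributed as the matrix of $S$.
The two nullities differ by at most $\ell+1$.
This proves the first bound, and also the second if $\ell=0$ or $\ell>\Theta$.
So assume that $1\le\ell\le\Theta$.

Call the placement of the new clones \emph{good} if they land in distinct rows $i_1,\ldots,i_\ell$, none of them a pin, and $J=\sum_sk_{i_s}\le\Theta$.
By the union bound and Markov's inequality, the placement fails to be good with probability at most
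\[
\frac{\ell(L+\ell)}H+\min\Bigl\{1,\frac{\ell^2\kappa}H\Bigr\}+\frac{\ell\kappa}\Theta=O(\ell\xi).
\]
Here we used that the minimum is at most $\ell\sqrt{\kappa/H}\le\ell(\kappa/\Theta+\Theta/H)$.
So such placements contribute $O(\ell^2\xi)$.

Now fix a good placement.
This does not bias $\theta$.
Let $S^-$ be $S$ without the rows $i_1,\ldots,i_\ell$, and let $W^-$ be its row space.
The surplus of $S^-$ is $L+J\ge\Theta+2J$.
Draw disjoint random sets $U_s$ of $k_{i_s}-1$ cavities of $S^-$, with sums $u_s$, and further distinct random cavities $w_s$, for $s\in[\ell]$.
The matrix of $S$ results from adding the rows $u_s+w_s$.
The matrix of $S^+$ results from adding the new coordinate $e$ and the rows $u_s+\chi_se$, where the $\chi_s\neq0$ are the coefficients of the new column.
Put
\[
I=\{s:U_s\subseteq W^-\},\qquad I'=\{s\in I:w_s\in W^-\},\qquad\varrho=\dim(W^-+\langle u_1,\ldots,u_\ell\rangle)-\dim W^-.
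\]
In the first case the rank grows by at most $\ell-|I'|$.
In the second case it grows by at least $\varrho+\one\{I\ne\emptyset\}$, because $e$ belongs to the row space if $I\neq\emptyset$.
Hence the nullity of $S^+$ exceeds that of $S$ by at most
\begin{equation}\label{eq:increment}
\one\{I=\emptyset\}+|I|-|I'|+(\ell-|I|-\varrho).
\end{equation}
By Lemma~\ref{lem:blocks} the last bracket has mean at most $J\Theta^{-1}\sum_sh(k_{i_s})$.

To evaluate the other terms, rebuild the rows $i_1,\ldots,i_\ell$ from $J$ fresh cavities $v_1,\ldots,v_J$.
The resulting row space $W$ satisfies $W^-\subseteq W\subseteq W^-+\langle v_1,\ldots,v_J\rangle$.
It is distributed as the row space of $S$, and the $U_s,w_s$ are random cavities of this copy of $S$.
The $2\ell+1$ events $I\ne\emptyset$, $s\in I$ and $s\in I'$ are preserved when $W^-$ is enlarged.
So by Lemma~\ref{lem:pin}, replacing $W^-$ with $W$ changes the mean of the first three terms of \eqref{eq:increment} by $O(\ell J/\Theta)$.
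Applying Lemma~\ref{lem:DF}, we find that \eqref{eq:increment} has mean at most
\begin{equation}\label{eq:tuple}
\ex\Bigl[\prod_s(1-\alpha^{k_{i_s}-1})+(1-\alpha)\sum_s\alpha^{k_{i_s}-1}\Bigr]+O\Bigl(\frac\ell\Theta\sum_sk_{i_s}^{1+\eta}\Bigr).
\end{equation}
For the error term we used that $h(j)=O(j^\eta)$ and $ab^\eta\le a^{1+\eta}+b^{1+\eta}$.

Crucially, $\alpha$ in \eqref{eq:tuple} refers to $S$, and so its distribution does not depend on $i_1,\ldots,i_\ell$.
A given tuple of distinct rows occurs with probability at most $\prod_s(k_{i_s}/H)$.
As both parts of the bound \eqref{eq:tuple} are non-negative, we may sum it with these weights over all tuples of rows of positive degree.
Since $\sum_ik_i/H\le1$, the sum is at most $\ex[(1-\hat\alpha)^\ell+\ell(1-\alpha)\hat\alpha]+O(\ell^2\kappa/\Theta)$.
\end{proof}

\subsection{The lower bound}
Fix $z\in[0,1]$ and let $\vb_i\sim\mathrm{Bin}(k_i,z^{k_i-1})$ be independent, with $\vb_i=0$ if $k_i=0$.
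Put $\Theta=\lceil\sqrt n\rceil$ and $Z=2\Theta$.
Let $S_i$ be the system with all columns of $\cP$, the rows $1,\ldots,i$, and $\sum_{j>i}\vb_j$ further rows of degree one.

Deleting row $i$ from $S_i$ leaves a system of surplus at least $2\Theta+k_i$, and adding $\vb_i$ rows of degree one to that system gives $S_{i-1}$.
With $\alpha$ referring to the intermediate system, Lemma~\ref{lem:row} and the convexity of $\alpha\mapsto\alpha^{k_i}$ yield
\begin{align*}
\ex f(S_i)-\ex f(S_{i-1})&=\ex\bigl[\alpha^{k_i}-1+k_iz^{k_i-1}(1-\alpha)\bigr]+O(k_i^2/\Theta)\\
&\ge z^{k_i}-1+k_iz^{k_i-1}(1-z)-O(k_i^2/\Theta).
\end{align*}

In $S_0$ all rows have degree one.
So the nullity is the number of columns none of whose clones is used.
The fraction $u=(\theta+\sum_i\vb_i)/H$ of used clones satisfies $\ex|u-\hat z|=O(n^{-1/2})$.
Hence Lemma~\ref{lem:DF} gives
\[
\ex f(S_0)=\sum_j\ex[(1-u)^{d_j}]+O(1)=\sum_j(1-\hat z)^{d_j}+O(\sqrt n).
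\]
Summing over $i$ and invoking Fact~\ref{fact:lip}, we obtain $\ex\nul\vA\ge n\Phi_\cP(z)-O(\sqrt n)$, uniformly in $z$.

\subsection{The upper bound}
Call the $N=m+n$ rows and columns \emph{nodes}, and list them in uniformly random order $v_1,\ldots,v_N$.
Note that $N/n$ and $\Delta/N$ are bounded away from zero and infinity.
Define
\[
\phi_v(z)=\begin{cases}(1-\hat z)^{d_j}+d_j(1-z)\hat z&\text{if $v$ is column $j$,}\\ z^{k_i}-1&\text{if $v$ is row $i$,}\end{cases}
\]
with $\hat z$ as in \eqref{eq:PhiP}.
Then $\sum_v\phi_v=n\Phi_\cP$.

Let $\Delta_t$ be the total degree of the columns among $v_1,\ldots,v_t$.
Let $\Gamma_t(z)=\sum k_iz^{k_i-1}$ and $Q_t=\sum k_i^{2+\eta}$, summed over the rows among these nodes.
Put
\[
Y_t=\sqrt t+\max_{s\le t}\Bigl(\Bigl|\Delta_s-\frac{s\Delta}N\Bigr|+\max_z\Bigl|\Gamma_s(z)-\frac{s\Delta}N\hat z\Bigr|\Bigr),\qquad\xi_t=\frac{Y_t}t+\frac{Q_t}{t^{3/2}}.
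\]
Lemma~\ref{lem:uniform} shows that $\ex Y_t=O(\sqrt t)$, and therefore $\ex\xi_t=O(t^{-1/2})$.

Let $S_t$ now denote the system with nodes $v_1,\ldots,v_t$ and parameters
\[
\Theta_t=\lceil\sqrt t\rceil,\qquad Z_t=2\Theta_t+\max_{0\le s\le t}(\Gamma_s(1)-\Delta_s).
\]
Both parameters are non-decreasing in $t$.
Further, $L_t\ge2\Theta_t$, and $Z_t$, $L_t$ and $|H_t-t\Delta/N|$ are all $O(Y_t)$.
We claim that, given the order, for $1\le t<N$ and $v=v_{t+1}$ of degree $\ell$,
\begin{equation}\label{eq:step}
f(S_{t+1})-f(S_t)\le\ex[\phi_v(\alpha_t)]+O(\ell^2\xi_t)+(Z_{t+1}-Z_t)+(\Theta_{t+1}-\Theta_t).
\end{equation}
By Fact~\ref{fact:lip} the last two terms pay for the change of parameters, so we only need to consider the addition of $v$.

If $v$ is a row and $\ell\le\Theta_t$, we add it first and apply Lemma~\ref{lem:row}.
If $v$ is a row and $\ell>\Theta_t$, we add the blanks first.
The row does not increase the nullity, while $\phi_v\ge-1$ and $\ell^2\xi_t\ge1$.

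If $v$ is a column, we add it first and apply Lemma~\ref{lem:column}.
The case $\ell=0$ is trivial.
If $Y_t\ge ct$ for a small constant $c>0$, then $\xi_t\geq c$ and the bound $\ell+1$ suffices, as $\phi_v\ge0$.
Otherwise $H_t=\Omega(t)$, so that $\xi=O(\xi_t)$ in Lemma~\ref{lem:column}.
Moreover, in this case $|\Gamma_t(z)/H_t-\hat z|=O(Y_t/t)$ uniformly in $z$.
Since $u\mapsto(1-u)^\ell+\ell(1-z)u$ is $\ell$-Lipschitz on $[0,1]$, we obtain \eqref{eq:step}.

It remains to average \eqref{eq:step} over the order and to sum over $t$.
The last two terms contribute at most $\ex Z_N+\Theta_N=O(\sqrt n)$.
For $t\le N/2$ we have $\ex[\ell^2\mid v_1,\ldots,v_t]=O(1)$, so these error terms contribute $\sum_tO(t^{-1/2})=O(\sqrt n)$.
For $t>N/2$ we have $\xi_t=O(\xi_N)$, and the squared degrees sum to $O(n)$.
So these error terms contribute $O(n\,\ex\xi_N)=O(\sqrt n)$ as well.

Finally, the distribution of $\alpha_t$ is determined by $v_1,\ldots,v_t$, and given these nodes $v_{t+1}$ is uniform among the remaining ones.
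Hence Lemma~\ref{lem:uniform}, applied to the reversed order, yields
\[
\ex[\phi_{v_{t+1}}(\alpha_t)]\le\ex\max_z\frac1{N-t}\sum_{s>t}\phi_{v_s}(z)\le\frac nN\max\Phi_\cP+O\bigl((N-t)^{-1/2}\bigr).
\]
As $f(S_1)\le1$, we conclude that $\ex f(S_N)\le n\max\Phi_\cP+O(\sqrt n)$.
Fact~\ref{fact:lip} completes the proof of Proposition~\ref{prop:rank}.

\section{Proof of Proposition~\ref{prop:sparse}}\label{sec:sparse}

Suppose that $\supp(y^\top\vA)=J$ and let $S=\supp y$.
Then the slots of $S$ hold at least one clone of every column in $J$, and there is no column outside $J$ of which they hold exactly one clone.
This property depends on the pairing only.
We bound its probability for a fixed set $S\ne\emptyset$ of volume $\ell\ge3$.

The clones in $S$ form a uniformly random $\ell$-set, and we may assume that $|J|\le\ell$.
For $u\ge0$ we have $\eul^u-u\le\eul^{u^2}$ and $\eul^u\le\eul^{1+u^2}$.
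Hence, with $x=\sqrt{\ell/n}$, the number of $\ell$-sets with the above property is at most
\[
x^{-\ell}\prod_{j\in J}(1+x)^{d_j}\prod_{j\notin J}\bigl((1+x)^{d_j}-d_jx\bigr)\le x^{-\ell}\exp\Bigl(\ell+x^2\sum_jd_j^2\Bigr)\le(n/\ell)^{\ell/2}\eul^{(M+1)\ell}.
\]
The total number of $\ell$-sets is $\binom\Delta\ell\ge(n/(M\ell))^\ell$.
Furthermore, a set of volume $\ell$ has at most $\ell/3$ rows, so there are at most $(3\eul\Delta/\ell)^{\ell/3}$ choices for $S$.
The failure probability is therefore at most
\[
\sum_{3\le\ell\le\eps\Delta}(C\ell/n)^{\ell/6}
\]
for some $C=C(M)$.
If $\eps\le1/(2CM)$, this sum is $O(n^{-1/2})$.

\section{Proofs of Propositions~\ref{prop:spread} and~\ref{prop:primes}}\label{sec:spread}

\subsection{Withdrawing columns}
We may assume that $\eps\le1/3$.
Define
\[
d_*=\lceil2M^2/\eps\rceil,\qquad\beta=\frac\eps{4Md_*},\qquad\rho=\frac\beta{2d_*},\qquad\delta=\frac{\rho^2}{20},\qquad T=\lfloor c_0\gamma n\rfloor,
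\]
where $c_0=c_0(\eps,\eta,M)>0$ is small enough.
We may also assume that $\gamma\sqrt n$ exceeds a large constant, since otherwise there is nothing to prove.

Call column $j$ \emph{light} if $1\le d_j\le d_*$.
The columns of larger degree have at most $Mn/d_*\le\eps\Delta/2$ clones in total.
Hence any set of rows of volume at least $\eps\Delta$ holds clones of at least $2\beta n$ light columns.
Let $R$ be a uniformly random set of $T$ light columns, independent of the pairing.
Let $P$ be the set of slots that hold their clones, and let $\tilde\vA$ be $\vA$ without these columns.
Call $y\in\FF^m$ \emph{mixed} if for every $a\in\FF$ at least $\beta T$ slots of $P$ belong to rows with $y_i\ne a$.

\begin{lemma}\label{lem:mixed}
Given the pairing, any fixed $\eps$-spread vector $y$ is mixed with probability at least $1-2\exp(-\beta T/4)$.
\end{lemma}
\begin{proof}
We can split the rows into two unions of level sets of $y$, each of volume at least $\eps\Delta$.
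Indeed, if one level set has that volume we take it and its complement.
Otherwise we collect level sets until the volume first reaches $\eps\Delta$.
For each of the two classes, the number of columns in $R$ with a clone in that class is hypergeometric with mean at least $2\beta T$.
By the Chernoff bound it is at least $\beta T$ with probability at least $1-\exp(-\beta T/4)$.
Every $a\in\FF$ is absent from one of the classes.
\end{proof}

\begin{lemma}\label{lem:withdraw}
We have $\pr[m-\rk\tilde\vA>2\delta T]\le2\exp(-\delta^2T^2/(8\Delta))$.
\end{lemma}
\begin{proof}
Fix $R$.
By Lemma~\ref{lem:azuma} it suffices to show that $\ex[m-\rk\tilde\vA]\le\delta T$.
Given $P$, the matrix $\tilde\vA$ is the pairing matrix of a profile $\tilde\cP$, whose row degrees $\tilde k_i$ count the slots outside $P$.
Since $|P|\le d_*T$ and $c_0$ is small, $\tilde\cP$ is $(\eta,2M)$-bounded.
So Proposition~\ref{prop:rank} gives
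\begin{equation}\label{eq:tilde}
\ex[m-\rk\tilde\vA\mid P]=\max\Lambda_{\tilde\cP}+O(\sqrt n).
\end{equation}
Let $\tilde z$ be the analogue of $\hat z$ for $\tilde\cP$.
By \eqref{eq:Lambda},
\[
\Lambda_{\tilde\cP}(z)-\Lambda_\cP(z)=\sum_i(z^{\tilde k_i}-z^{k_i})-\sum_{j\in R}g_{j,z}(\hat z)+\sum_{j\notin R}\bigl(g_{j,z}(\tilde z)-g_{j,z}(\hat z)\bigr).
\]
The first sum is at most $|P|z+m_0$, where $m_0$ counts the rows with $\tilde k_i=0$.
The second term is at most $|P|z$, because $g_{j,z}(u)\ge-d_jz$ for $u\in[0,1]$.

For the third sum note that lowering $\ell$ by one changes $\ell z^{\ell-1}$ by at most one.
Indeed, for $\ell\ge2$ the difference is $z^{\ell-1}-(\ell-1)z^{\ell-2}(1-z)$, and both terms lie in $[0,1]$.
Hence $|\tilde z-\hat z|\le2|P|/\Delta$.
Moreover, $\hat z\le z$ and $|g_{j,z}'(u)|\le d_j(z+d_ju)$.
As $\sum_jd_j^2\le Mn$, the third sum is $O(|P|(z+|P|/n))$.
Altogether, for some $C_1=C_1(\eps,M)$,
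\[
\Lambda_{\tilde\cP}(z)\le\Lambda_\cP(z)+C_1Tz+C_1T^2/n+m_0 .
\]

Put $z_0=\delta/(2C_1)$.
For $z\le z_0$, Lemma~\ref{lem:Phi} gives $\Lambda_\cP(z)+C_1Tz\le\delta T/2$.
For $z\ge z_0$ it gives $\Lambda_\cP(z)+C_1Tz\le0$, provided that $c_0$ is small enough.
Finally, $P$ is a uniformly random set of slots of its size and all $k_i\ge3$, so $\ex m_0\le m(|P|/\Delta)^3=O(T^2/n)$.
Thus \eqref{eq:tilde} yields $\ex[m-\rk\tilde\vA]\le\delta T/2+O(T^2/n+\sqrt n)$.
This is at most $\delta T$, since $T/n$ is small and $T/\sqrt n$ is large.
\end{proof}

\subsection{Reinserting columns}
Reveal $R$ and the slots of all clones of the columns outside $R$.
This determines $P$ and $\tilde\vA$.
Then reveal the columns of $R$ one at a time.
Let $V_t$ be the space of all $(y,\tau)\in\FF^m\times\FF$ such that $(y^\top\vA)_j=\tau b_j$ for all $j\notin R$ and for the first $t$ columns $j\in R$.
Then $V_0\supseteq V_1\supseteq\cdots\supseteq V_T$ and $\dim V_0\le m-\rk\tilde\vA+1$.
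Call $V_t$ \emph{alive} if it contains a pair $(y,\tau)$ with $y$ mixed.
Put $t_*=\lfloor\rho T/2\rfloor$.

\begin{lemma}\label{lem:kill}
Let $t_0\in\{0,t_*\}$.
Given any history up to time $t_0$ with $\dim V_{t_0}\le3\delta T+1$, the space $V_{t_0+t_*}$ is alive with probability at most $\exp(-\rho t_*/8)$.
\end{lemma}
\begin{proof}
Suppose that $V_t$ is alive for some $t<2t_*$, and pick $(y,\tau)\in V_t$ with $y$ mixed.
Place all but the last clone of the next column $j$.
Since its coefficient is non-zero, the equation $(y^\top\vA)_j=\tau b_j$ now holds only if the last clone lands in a row where $y$ takes one particular value $a$.
So far at most $2t_*d_*\le\beta T/2$ slots of $P$ have been used.
Hence at least $\beta T/2$ of the at most $d_*T$ free slots belong to rows with $y_i\ne a$.
Therefore $\dim V_{t+1}<\dim V_t$ with conditional probability at least $\rho$.

Call a step a success if the dimension drops or the space was no longer alive.
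The number of successes in $t_*$ steps dominates $\mathrm{Bin}(t_*,\rho)$.
If $V_{t_0+t_*}$ is alive, then there were at most $\dim V_{t_0}\le3\delta T+1\le\rho t_*/2$ successes.
The Chernoff bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
If there is an $\eps$-spread $y$ with $y^\top\vA\in\FF b$, choose one before $R$ is drawn.
If it turns out to be mixed, then $V_{t_*}$ is alive.
By Lemmas~\ref{lem:mixed}--\ref{lem:kill} the probability in question is thus at most
\[
2\exp(-\beta T/4)+2\exp(-\delta^2T^2/(8\Delta))+\exp(-\rho t_*/8).
\]
Since $T=\lfloor c_0\gamma n\rfloor$ and $\gamma=O(1)$, this is $O(\exp(-\Omega(\gamma^2n)))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primes}]
Now $T=\Omega(n)$.
Write $V_t^{(p)}$ and $V_t^{(0)}$ for the above spaces over $\FF_p$ and $\QQ$.
If the bad event occurs, choose a witness $(p,y)$ before $R$ is drawn.
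By Lemma~\ref{lem:mixed} it suffices to show that with probability $1-\exp(-\Omega(n))$ no space $V^{(p)}_{2t_*}$ is alive.

Every minor of $\binom{\vA}{b}$ has absolute value at most $\prod_j\max\{1,2d_j\}\le2^\Delta$.
Suppose that a submatrix has rank $r$ over $\QQ$ and rank $r-s_p$ over $\FF_p$.
Then $p^{s_p}$ divides all of its $r\times r$ minors, as the Smith normal form shows.
Hence
\begin{equation}\label{eq:primes}
\sum_ps_p\log_2p\le\Delta .
\end{equation}
By Lemma~\ref{lem:withdraw} and the union bound, with probability $1-\exp(-\Omega(n))$ we have $m-\rk\tilde\vA\le2\delta T$ over $\QQ$ and over all $\FF_p$ with $p\le n$.
For $p>n$, \eqref{eq:primes} gives $s_p\le\Delta/\log_2n\le\delta T$.
So we may assume that $\dim V_0^{(p)}\le3\delta T+1$ for $p=0$ and for all primes $p$.

By Lemma~\ref{lem:kill} we may further assume that $V_{t_*}^{(0)}$ is not alive.
Call $p$ \emph{exceptional} if $\dim V_{t_*}^{(p)}>\dim V_{t_*}^{(0)}$.
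By \eqref{eq:primes} there are at most $\Delta$ exceptional primes, and they are determined by the history up to time $t_*$.

Let $p$ be a prime that is not exceptional.
The lattice $V_{t_*}^{(0)}\cap\ZZ^{m+1}$ is a direct summand of $\ZZ^{m+1}$.
Its reduction modulo $p$ therefore has dimension $\dim V_{t_*}^{(0)}$, and so equals $V_{t_*}^{(p)}$.
Any integer lift of a mixed vector is mixed.
Hence $V_{t_*}^{(p)}$ is not alive.

For the exceptional primes we apply Lemma~\ref{lem:kill} with $t_0=t_*$.
The union bound leaves a failure probability of at most $\Delta\exp(-\rho t_*/8)=\exp(-\Omega(n))$.
\end{proof}

\section{Proof of Proposition~\ref{prop:degrees}}\label{sec:degrees}

In this section constants may depend on $\vd$ and $\vk$.

\subsection{Typical degrees}
Let $\pr_0$ denote the distribution before conditioning on \eqref{eq:sums}.
Given the infinite sequences $(\vd_j)$ and $(\vk_i)$, at most one value of $\vm$ satisfies \eqref{eq:sums}, and each value has probability $O(n^{-1/2})$.
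Since \eqref{eq:sums} has probability $\Omega(n^{-1/2})$, it follows that
\begin{equation}\label{eq:contig}
\pr[\cE]=O(\pr_0[\cE])
\end{equation}
for every event $\cE$ that is determined by these sequences and the coefficients.
Moreover, $\vm\le2dn/k$ \whp\ by the Chernoff bound.
So the law of large numbers shows that \whp\ $\vP$ is $(\eta,M)$-bounded for a suitable $M$, and that $\gcd(\vd_1,\ldots,\vd_n)=\fd$.

If $\iota=1$, then $\iota(\vP)=1$.
If $\iota=0$, then either $\vchi$ is not constant or some $\ell\in\supp\vd$ is non-zero in $\FF$.
In both cases the coefficients of a column have a non-zero sum with positive $\pr_0$-probability.
Hence $\iota(\vP)=0$ \whp\ by \eqref{eq:contig}.

Lemma~\ref{lem:uniform}, Markov's inequality and \eqref{eq:contig} show that with probability arbitrarily close to one, uniformly in $u\in[0,1]$,
\begin{equation}\label{eq:pgf}
\begin{aligned}
\sum_{j\le n}u^{\vd_j}&=nD(u)+O(\sqrt n),&\sum_{j\le n}\vd_ju^{\vd_j-1}&=nD'(u)+O(\sqrt n),\\
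\sum_{i\le\vm}u^{\vk_i}&=\vm K(u)+O(\sqrt n),&\sum_{i\le\vm}\vk_iu^{\vk_i-1}&=\vm K'(u)+O(\sqrt n).
\end{aligned}
\end{equation}
The constants depend on the desired probability.
Setting $u=1$ and using \eqref{eq:sums}, we find that $\vm=dn/k+O(\sqrt n)$.
Thus $\hat z=K'(z)/k+O(n^{-1/2})$ and
\begin{equation}\label{eq:approx}
\Lambda_{\vP}(z)=n(\Phi(z)-\Phi(0))+O(\sqrt n)\qquad\text{uniformly in }z .
\end{equation}
By Lemma~\ref{lem:Phi}, every bounded profile with all $k_i\ge3$ satisfies, for $x>0$,
\begin{equation}\label{eq:gap}
\max_{z\ge M^{-2}}\Lambda_\cP(z)\le-x\ \Rightarrow\ \gamma\ge x/n,\qquad\qquad\max_z\Lambda_\cP(z)\ge x\ \Rightarrow\ \gamma\le-x/n .
\end{equation}
Parts (i) and (iii) follow from \eqref{eq:approx} and \eqref{eq:gap}.

\subsection{The critical case}
Let $\cM=\{z>0:\Phi(z)=\Phi(0)\}$.
By \eqref{eq:approx} and Lemma~\ref{lem:Phi}, $\Phi$ is strictly decreasing on $[0,M^{-2}]$.
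So $\cM$ is a non-empty compact subset of $[M^{-2},1]$.

Let $n_\ell$ and $m_\ell$ be the numbers of columns and rows of degree $\ell$.
These counts determine $\Lambda_{\vP}$.
For an integer $s=O(\sqrt n)$ of either sign we will define a \emph{shift}.
It changes at most three counts by fixed multiples of $s$, and it preserves $n$ and \eqref{eq:sums}.
For counts that satisfy \eqref{eq:pgf} it will have the effect
\begin{equation}\label{eq:shift}
\Lambda_{\vP}(z)\ \longmapsto\ \Lambda_{\vP}(z)+s\psi(z)+o(\sqrt n)\qquad\text{uniformly in }z,
\end{equation}
where $\psi$ is continuous on $[0,1]$ and positive on $\cM$.

\begin{description}
\item[Case 1: $\vk$ is not constant]
Pick $\ell_1<\ell_2$ in $\supp\vk$.
Add $s\ell_2$ rows of degree $\ell_1$ and delete $s\ell_1$ rows of degree $\ell_2$.
Then $\Delta$ is unchanged, and $\hat z$ changes by $s\ell_1\ell_2(z^{\ell_1-1}-z^{\ell_2-1})/\Delta$.
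By \eqref{eq:Lambda}, \eqref{eq:pgf} and the mean value theorem, \eqref{eq:shift} holds with
\[
\psi(z)=\ell_2z^{\ell_1}-\ell_1z^{\ell_2}+\ell_1\ell_2\bigl(z^{\ell_1-1}-z^{\ell_2-1}\bigr)\bigl(1-z-D'(1-K'(z)/k)/d\bigr).
\]
The product vanishes on $\cM$.
Indeed, at $z=1$ its first bracket is zero.
At $z<1$ we have $\Phi'(z)=0$, and $\Phi'(z)$ equals the second bracket times $dK''(z)/k>0$.
Hence $\psi(z)=\ell_2z^{\ell_1}-\ell_1z^{\ell_2}>0$ on $\cM$.

\item[Case 2: $\vk=k$ is constant]
Now $\Lambda_{\vP}(z)=\sum_jG_z(\vd_j)$ and $\Phi(z)-\Phi(0)=\ex G_z(\vd)$, where
\[
G_z(\ell)=(1-z^{k-1})^\ell-1+\ell\bigl((1-z)z^{k-1}+z^k/k\bigr).
\]
We have $G_z(0)=0$, and for $z>0$ the ratio $G_z(\ell)/\ell$ is strictly increasing in $\ell\ge1$.

We first show that $\vd$ takes at least two positive values.
Suppose that $\ell$ is the only one.
Then $G_1(\ell)=\ell/k-1\le0$, and so $\ell<k$, because $(\vd,\vk)$ is not square regular.
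For $z\in\cM$ we have $G_z(\ell)=0$ and hence $G_z(k)>0$.
By Proposition~\ref{prop:rank}, the pairing matrix of a large $k$-regular $n\times n$ profile then has positive expected nullity, whatever the coefficients.
But a regular bipartite multigraph has a perfect matching.
So with algebraically independent coefficients this matrix is always invertible, a contradiction.

Let $\ell_1$ be the least positive value of $\vd$.
Since $\ex G_z(\vd)=0$ on $\cM$, we have $G_z(\ell_1)<0$ there.
There is also $\ell_2>\ell_1$ in $\supp\vd$ with $G_z(\ell_2)>0$ on $\cM$.
If the support is finite, take its maximum.
Otherwise take any $\ell_2>\max\{\ell_1,kM^{2k}\}$ in the support.
Now turn $sk$ columns of degree $\ell_1$ into columns of degree $\ell_2$, and add $s(\ell_2-\ell_1)$ rows.
Then \eqref{eq:shift} holds with $\psi(z)=k(G_z(\ell_2)-G_z(\ell_1))$, which is positive on $\cM$.
\end{description}

Let $\mu_\ell=n\pr_0[\vd=\ell]$ and $\nu_\ell=dn\pr_0[\vk=\ell]/k$.
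Call a vector of counts \emph{typical} if it satisfies \eqref{eq:sums} and \eqref{eq:pgf}, and if each count affected by the shift is within $O(\sqrt n)$ of its $\mu_\ell$ or $\nu_\ell$.
By \eqref{eq:doob} and \eqref{eq:contig} we can fix the constants so that the counts are typical with probability at least $1/2$.
Let $C$ be the resulting constant in \eqref{eq:approx}.
Choose $\psi_0>0$ with $\psi>\psi_0$ on $\cM$, and put $\lambda=(C+\omega+1)/\psi_0$.

Shift typical counts by $s=\lceil\lambda\sqrt n\rceil$.
By \eqref{eq:approx} and \eqref{eq:shift}, the shifted counts satisfy $\Lambda\ge\omega\sqrt n$ on $\cM$.
If we shift by $s=-\lceil\lambda\sqrt n\rceil$ instead, then $\Lambda\le-\omega\sqrt n$ wherever $\psi>\psi_0$.
On the compact set $\{z\ge M^{-2}:\psi(z)\le\psi_0\}$ we have $\Phi<\Phi(0)$, and so $\Lambda\le-\Omega(n)$ there.

Finally, among the vectors of counts that satisfy \eqref{eq:sums} and $\sum_\ell n_\ell=n$, the probability of a vector is proportional to
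\[
\prod_\ell\frac{\mu_\ell^{n_\ell}}{n_\ell!}\prod_\ell\frac{\nu_\ell^{m_\ell}}{m_\ell!}.
\]
A shift of a typical vector consists of $O(\sqrt n)$ unit steps, each of which changes this product by a factor of $1+O(n^{-1/2})$.
So the shift changes the probability by a bounded factor, with a bound that depends on $\omega$.
As the shift is injective, each of the two sets of shifted vectors has probability $\Omega(1)$.
Since $\vP$ is bounded \whp, part (ii) follows from \eqref{eq:gap}.

\end{document}
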